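\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\OB}{{\rm OB}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\pl}{\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\CC}{{\bf C}}
\newcommand{\CP}{{\bf CP}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cM}{{\cal M}}

\begin{document}

\begin{center}
{\Large\bf ON POSITIVE RICCI CURVATURE ALONG}\\
\bigskip
{\Large\bf THE K\"AHLER-RICCI FLOW}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The work of Chen-Tian \cite{CT} on the convergence of the K\"ahler-Ricci flow
raised the question of when the Ricci curvature stays positive. Some further
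hypothesis is needed, as shown by examples on non-compact manifolds (Knopf
\cite{Kn}) and on $\CP^1$-bundles over $\CP^{n-1}$ (M\'aximo \cite{M}). The
known general criteria impose a sign on another part of the curvature tensor.
The first was the 2-nonnegativity of the traceless curvature operator
(Phong-Sturm \cite{PS1} for surfaces, Chen-Li \cite{CL} in all dimensions). The
weakest is the non-negativity of the orthogonal bisectional curvature $\OB$
(Cao-Hamilton, unpublished; see Chen \cite{Ch}, Gu-Zhang \cite{GZ}, Wilking
\cite{W}). On surfaces the two conditions agree. For non-collapsed metrics with
some negative curvature, negative lower bounds are known to persist for a short
time (Bamler, Cabezas-Rivas and Wilking \cite{BCW}, Lee-Tam \cite{LT}).

\medskip

The purpose of this paper is to remove the sign condition. We prove that if
$$
\Ric(\om)\geq\om,\qquad \Vol(X,\om)\geq v,\qquad \OB\geq-\ep(n,v),
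$$
for a suitable $\ep(n,v)>0$, then the Ricci curvature remains positive for as
long as the flow exists (Theorem 1). This holds in every dimension $n\geq2$ and
every K\"ahler class, and no upper bound on the curvature is assumed. Outside
the multiples of $c_1(X)$ the flow collapses some directions in finite time, and
the main difficulty is to control the sign of the Ricci curvature in the other
directions while the curvature blows up.

\medskip

One would like $\ep$ to depend on $n$ alone. We show that this is false, already
on $\CP^n$, hence in the K\"ahler-Einstein setting of \cite{CT}, and even if all
the bisectional curvatures are at least $-\ep$ (Theorem 2). The same examples
show that, among convex cones containing the tensors of non-negative bisectional
curvature, $\OB\geq0$ is the largest one which guarantees that the Ricci
curvature stays positive. In this sense, any weakening of the hypothesis of
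\cite{PS1} has to involve a global quantity such as the volume.

\section{The Ricci curvature in the non-collapsed case}

Let $X$ be a compact connected complex manifold of dimension $n\geq2$. For a
K\"ahler form $\om=\sqrt{-1}g_{j\bar k}dz^j\wedge d\bar z^k$ we write
$\Ric(\om)=-\ddb\log\det g$, $\Delta_\om=g^{j\bar k}\pl_j\pl_{\bar k}$,
$R=\tr_\om\Ric(\om)$ and $\Vol(X,\om)=\int_X\om^n$. We use the flow
\begin{equation}
\dot\om=-\Ric(\om),\qquad 0\leq t<T,
\end{equation}
which differs from the normalized flow only by scaling and a change of time. The
maximal time $T$ is the first time at which $[\om(0)]-2\pi tc_1(X)$ fails to be
a K\"ahler class \cite{TZa}. In particular $T\leq1$ if $\Ric\geq\om$ at $t=0$.

\medskip

The notation $\OB\geq-\kappa$ means that $R_{1\bar12\bar2}\geq-\kappa$ in every
unitary frame. When $n=2$, the traceless curvature operator of \cite{PS1} has
trace $\frac12R$, and its value on the unit form
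$\frac1{\sqrt2}{\rm diag}(1,-1)$ is $\frac12R-2R_{1\bar12\bar2}$. So the sum of
its two lowest eigenvalues is $2\min R_{1\bar12\bar2}$, and the hypothesis of
\cite{PS1} reads $\OB\geq0$.

\medskip

In an evolving unitary frame,
$(\pl_t-\Delta_\om)R_{a\bar b}=R_{a\bar bc\bar d}R_{d\bar c}$. Let
$\lambda=\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of the Ricci
tensor. As long as $\OB\geq-\kappa$, we get, in the barrier sense,
\begin{equation}\label{lam}
(\pl_t-\Delta_\om)\lambda\ \geq\
\lambda^2+\sum_{j\geq2}R_{1\bar1j\bar j}(\lambda_j-\lambda)
\ \geq\ \lambda^2-\kappa(R-n\lambda).
\end{equation}

\subsection{The flow for a short time}

We need two estimates of Lee-Tam \cite[Propositions 2.3 and 2.2]{LT}, which
build on \cite{BCW}. For a K\"ahler-Ricci flow on $X\times[0,T']$, with $X$
compact, they read as follows.

\medskip

(a) If all unit balls have volume at least $v'>0$ at $t=0$, and $\Ric\geq-\om$,
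$\OB\geq-1$ on $[0,T']$, then $|\Rm|\leq C_1/t$ and ${\rm inj}\geq\sqrt{t/C_1}$
for $0<t\leq\min(T',t_*)$. Here $C_1$ and $t_*>0$ depend only on $n,v'$.

\smallskip

(b) If these bounds on $|\Rm|$ and ${\rm inj}$ hold on $(0,T']$, and
$\Ric\geq-\ep\om$, $\OB\geq-\ep$ at $t=0$, then $\Ric\geq-C_2\ep\om$ and
$\OB\geq-C_2\ep$ for $t\leq\min(T',c_2/\ep)$. Here $C_2$ and $c_2>0$ depend only
on $n,C_1$.

\medskip

Suppose now that $\Ric\geq\om$, $\Vol\geq v$ and $\OB\geq-\ep$ at $t=0$. The
theorems of Myers and Bishop-Gromov provide $v'=v'(n,v)$. If $\ep$ is small in
terms of $n,v$, the conclusion of (b) is strictly stronger than the curvature
hypothesis of (a). By continuity, $T>t_*$ and both conclusions hold on
$(0,t_*]$. Put $\kappa=C_2\ep$. As in \cite{LT}, we absorb the bad term in
(\ref{lam}) by means of $(\pl_t-\Delta_\om)(tR)\geq R$, which gives
$(\pl_t-\Delta_\om)(\lambda+\kappa tR)\geq-n^2\kappa^2/4$. Since $tR$ is
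bounded, the maximum principle yields, with $C=C(n,v)$,
\begin{equation}\label{short}
|\Rm|\leq\frac Ct,\quad {\rm inj}\geq\sqrt{\frac tC},\quad
\OB\geq-C\ep,\quad \Ric\geq(1-C\ep)\om\qquad\hbox{on }(0,t_*].
\end{equation}

\subsection{The flow near a collapsing product}

Near the singular time (\ref{lam}) is of no use when $\kappa>0$, because $R$ is
not integrable in time. Type I curvature bounds for collapsing bundles with
K\"ahler-Einstein fibres have been obtained by Jian-Song \cite{JS}, but such
bounds do not decide the sign of the Ricci curvature along the base. We prove a
stability estimate for the Ricci form itself. It has to be uniform when several
factors disappear at nearly, but not exactly, the same time.

\medskip

Let $X=M_0\times M_1\times\dots\times M_k$, $k\geq1$. Here $(M_0,\om_0)$ is a
compact K\"ahler manifold, possibly a point. For $a\geq1$, $(M_a,\om_a)$ is an
irreducible Hermitian symmetric space of compact type, of dimension $n_a$, with
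$\Ric(\om_a)=\om_a$. Norms and integrals refer to the fixed metric
$\om_*=\sum_{a\geq0}\om_a$. We write $\|\cdot\|$ for the $L^2$ norm and
$\|\cdot\|_j$ for the Sobolev norm with $j$ derivatives in $L^2$.

By the Lichnerowicz-Matsushima theorem, the first non-zero eigenvalue of
$-\Delta_{\om_a}$, $a\geq1$, is $1$, and its eigenfunctions have holomorphic
gradients. Fix $0<\gamma\leq\frac18$ so that all eigenvalues other than $0$ and
$1$ are at least $1+4\gamma$. Then fix an even integer $N>2$ with
\begin{equation}\label{N}
\frac{n+5}{N-2}\leq\frac\gamma3 .
\end{equation}
Let $0<\sigma=T_1\leq T_a\leq2\sigma$ for $a\geq1$, and set $\tau_a=T_a-t$,
$\tau_0=1$. Let $\om_B(t)$, $0\leq t\leq\sigma$, be a K\"ahler-Ricci flow on
$M_0$ with $\om_B\geq\Lambda^{-1}\om_0$ and $\|\om_B\|_{C^N}\leq\Lambda$. Then
$$
\hat\om(t)=\om_B(t)+\sum_{a\geq1}\tau_a\om_a
$$
is a K\"ahler-Ricci flow on $[0,\sigma)$. Any flow starting in the class of
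$\hat\om(0)$ has the same maximal time $\sigma$, and can be written as
\begin{equation}\label{MA}
\om=\hat\om+\ddb\vp,\qquad \dot\vp=\log\frac{\om^n}{\hat\om^n}.
\end{equation}

\bigskip

{\bf Proposition.} {\it There are $\nu_0,C>0$, depending only on the
$(M_a,\om_a)$ and on $\Lambda$, such that if $\sigma\leq\nu\leq\nu_0$ and
$\|\vp(0)\|_N\leq\nu\sigma$, then for all $0\leq t<\sigma$,}
\begin{equation}\label{stab}
(1-C\nu)\hat\om\leq\om\leq(1+C\nu)\hat\om,\qquad
|\Ric(\om)-\Ric(\hat\om)|_{\om_*}\leq C\nu .
\end{equation}

\medskip

{\it Proof.} Let $\Pi_a$ denote averaging over $M_a$, and set
$$
\psi_0=\vp,\qquad \psi_a=\frac{(1-\Pi_a)\vp}{\tau_a}\quad(a\geq1),\qquad
r=\frac{\tau_1}{\sigma}\in(0,1].
$$
Initially $\|\psi_a\|_{C^4}\leq C\nu$. We work on a time interval $[0,t']$ on
which
\begin{equation}\label{boot}
\|\psi_a\|_{C^4}\leq\delta,\qquad 0\leq a\leq k,
\end{equation}
and show that $\|\psi_a\|_{C^4}\leq C\nu$ there. The constants $C$ are
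independent of $\delta,\nu,t'$ and the $T_a$. The number $\delta$ is chosen small
in terms of these constants, and $\nu_0\leq\delta^2$ is chosen last. Note that
$1\leq\nu/\sigma$ and $1\leq\delta\tau_1^{-1/2}$.

For a function $u$, let $\pl_cu$ be the part of $\pl u$ along $M_c$, and let
$u_{c\bar d}$ be the block of $\pl\bar\pl u$ corresponding to $M_c$ and $M_d$.
Then $\vp_{c\bar d}=\tau_c(\psi_c)_{c\bar d}$, so that
$A=\hat g^{-1}\pl\bar\pl\vp$ satisfies
\begin{equation}\label{A}
\|A\|_{C^2}\leq C\max_a\|\psi_a\|_{C^4}\leq C\delta .
\end{equation}
Since $g^{-1}=(1+A)^{-1}\hat g^{-1}$ is Hermitian, its blocks satisfy
\begin{equation}\label{inv}
\|g^{c\bar d}\|_{C^2}\leq\frac{C}{\max(\tau_c,\tau_d)} .
\end{equation}
The same holds for every Hermitian metric whose $(c,d)$ block differs from that
of $\hat g$ by $O(\delta\tau_c)$ in $C^2$, for all $c,d$.

Let $H(u)$ be the matrix with blocks $(\tau_c\tau_d)^{-1/2}u_{c\bar d}$, let
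$H=H(\vp)$, and let $G$ be the matrix of $\om_B+\sum_{a\geq1}\om_a$. Then
$\|H\|_{C^2}\leq C\delta$ and
$$
\dot\vp=\log\det(1+G^{-1}H),\qquad \Delta_\om u=\tr\big((G+H)^{-1}H(u)\big).
$$
Put $\cE(u)=\int|\pl u|^2_{\hat\om}$, which is comparable to
$\sum_c\tau_c^{-1}\|\pl_cu\|^2$. Integration by parts gives
$\int u\Delta_{\hat\om}u\leq-\cE(u)+C\|u\|^2$, the last term coming from $M_0$.
As $(G+H)^{-1}-G^{-1}$ is $O(\delta)$ in $C^1$, it also bounds
$\int u(\Delta_\om-\Delta_{\hat\om})u$ by
$C\delta\cE(u)+C\delta\tau_1^{-1/2}\|u\|\cE(u)^{1/2}$. Hence, for all real $u$,
\begin{equation}\label{energy}
\int u\,\Delta_\om u\leq-(1-C\delta)\cE(u)+\frac{C\delta}{\tau_1}\|u\|^2 .
\end{equation}
We shall interpolate between a crude estimate of high order and sharp estimates
in $L^2$. This device is familiar from other stability problems at a
singularity, see e.g.\ \cite{FRS}.

\medskip

{\it Step 1: high derivatives.} Let $u=(1-\Delta_{\om_*})^{N/2}\vp$. The
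Laplacians of the factors commute, so $\|u\|$ and $\|\pl_cu\|$ are comparable to
$\|\vp\|_N$ and $\|\pl_c\vp\|_N$. In particular
$\|H\|_{N-1}\leq C\tau_1^{-1/2}\cE(u)^{1/2}$.

Write $\dot\vp=\Delta_{\hat\om}\vp+Q(x,t,H)$, where $Q$ and its derivative $Q_H$
vanish at $H=0$, and apply $(1-\Delta_{\om_*})^{N/2}$. The leading terms add up
to $\Delta_{\hat\om}u+Q_H\cdot H(u)=\Delta_\om u$. There are three kinds of
remainders. The commutator with $\Delta_{\hat\om}$ involves only
$\Delta_{\om_B}$, and has $L^2$ norm at most
$C\|\vp\|_{N+1}\leq C(\|u\|+\cE(u)^{1/2})$. Commuting derivatives in the term
with $Q_H$ produces curvature terms of norm at most
$C\delta\tau_1^{-1}\|\vp\|_N$. The other terms from the chain rule are at least
quadratic in $H$ and its derivatives, with at most $N$ derivatives in all and at
most $N-1$ on any one factor. By the Gagliardo-Nirenberg inequalities their norm
is at most $C\|H\|_{C^1}\|H\|_{N-1}$. Altogether
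$$
\|(\pl_t-\Delta_\om)u\|\leq
C\delta\tau_1^{-1/2}\cE(u)^{1/2}+C\delta\tau_1^{-1}\|u\| .
$$
By (\ref{energy}), $\frac d{dt}\|u\|^2\leq C\delta\tau_1^{-1}\|u\|^2$. Since
$\int_0^t\tau_1^{-1}=-\log r$, we obtain for $\delta$ small
\begin{equation}\label{high}
\|\vp\|_N\leq C\nu\sigma r^{-1}.
\end{equation}

\medskip

{\it Step 2: the interaction of two shrinking factors.} This step is empty if
$k=1$. Fix a basis of real Killing fields on each $M_b$, $b\geq1$. For distinct
$a,b\geq1$ and $\xi$ in the basis for $M_b$, set
$$
U=U_{a,\xi}=\frac{\xi\psi_a}{\tau_b}=\frac{(1-\Pi_a)\xi\vp}{\tau_a\tau_b}.
$$
This function has mean zero along $M_a$ and along $M_b$. Thus
\begin{equation}\label{poinc}
\|U\|\leq\|\pl_aU\|,\qquad \|U\|\leq\|\pl_bU\|,\qquad
\cE(U)\geq(\tau_a^{-1}+\tau_b^{-1})\|U\|^2 .
\end{equation}
The Killing fields span each tangent space, so there are fixed smooth forms
$\alpha_\xi$ on $M_b$ with
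\begin{equation}\label{span}
\tau_b^{-1}\bar\pl_b\psi_a=\sum_\xi U_{a,\xi}\,\alpha_\xi .
\end{equation}

The flow of $\xi$ is holomorphic and preserves $\hat\om$. By (\ref{MA}),
$y=\xi\vp$ therefore solves $\dot y=\Delta_\om y$ (compare the horizontal
derivatives in \cite{JS}). Let $\tilde y=\Pi_ay$ and
$\tilde\om=\hat\om+\ddb\Pi_a\vp$. The metric $\tilde\om$ is the product of
$\tau_a\om_a$ with a metric on the remaining factors. So
$\Delta_{\tilde\om}\tilde y$ is constant along $M_a$, and is orthogonal to $U$.
It follows that
\begin{equation}\label{dU}
\frac12\frac d{dt}\|U\|^2=(\tau_a^{-1}+\tau_b^{-1})\|U\|^2+\int U\Delta_\om U
+\int US,\qquad
S=\frac{(\Delta_\om-\Delta_{\tilde\om})\tilde y}{\tau_a\tau_b}.
\end{equation}
Now $g^{-1}-\tilde g^{-1}=-\tau_a\,g^{-1}(\pl\bar\pl\psi_a)\tilde g^{-1}$, and
both metrics satisfy (\ref{inv}). The form
$\pl\bar\pl\tilde y=\tau_b\,\pl\bar\pl\Pi_a\xi\psi_b$ is $O(\delta\tau_b)$ and
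has no component along $M_a$, while $\tilde g^{-1}$ does not mix $M_a$ with the
other factors. Hence
$$
|S|\leq C\delta\sum_c\sum_{d\neq a}\frac{|(\psi_a)_{c\bar d}|}{\tau_c\tau_d}.
$$
Let $\cM=\sum\|U\|^2$ and $\cE_{\rm tot}=\sum\cE(U)$, summed over all the
functions $U$. The terms of the double sum with $d=0$ are at most $C/\tau_1$ by
(\ref{boot}). By (\ref{span}) and (\ref{poinc}), those with $d\geq1$ have $L^2$
norm at most
$C\tau_c^{-1}\sum_U\|\pl_cU\|\leq C\tau_1^{-1/2}\cE_{\rm tot}^{1/2}$. So
$$
\sum\Big|\int US\Big|\leq C\delta\,\cE_{\rm tot}+C\delta\tau_1^{-1}(\cM+1).
$$
We sum (\ref{dU}) and apply (\ref{energy}). The energy terms add up to
$-(1-C\delta)\cE_{\rm tot}$, and by (\ref{poinc}) this cancels the first term on
the right of (\ref{dU}), up to $C\delta\tau_1^{-1}\cM$. Thus
$\dot\cM\leq C\delta\tau_1^{-1}(\cM+1)$. Since $\cM(0)+1\leq C\nu^2\sigma^{-2}$,
we get $\|U\|\leq C\nu\sigma^{-1}r^{-1/4}$ for $\delta$ small. By (\ref{high}),
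$\|U\|_{N-1}\leq C\nu\sigma^{-1}r^{-3}$. Interpolation and (\ref{N}) give
\begin{equation}\label{mixed}
\|U\|_3\leq C\nu\sigma^{-1}r^{-1/2}.
\end{equation}

\medskip

{\it Step 3: the Ricci potential of the fibres.} Fix $a\geq1$. On each copy of
$M_a$, the form $\om/\tau_a$ restricts to
$\om_a'=\om_a+\sqrt{-1}\pl_a\bar\pl_a\psi_a$. Set
$$
f=(1-\Pi_a)\log\frac{(\om_a')^{n_a}}{\om_a^{n_a}}+\psi_a,
\qquad\hbox{so that}\qquad
\Ric(\om_a')=\om_a'-\sqrt{-1}\pl_a\bar\pl_af .
$$
Let $g'$ be the Hermitian metric obtained from $\tilde g$ by replacing the block
$\tau_a\om_a$ with $\tau_a\om_a'$. It is block diagonal, and its complementary
block is constant along $M_a$. Therefore
\begin{equation}\label{psidot}
\tau_a\dot\psi_a=\psi_a+(1-\Pi_a)\dot\vp=f+e,\qquad
e=(1-\Pi_a)\log\frac{\det g}{\det g'} .
\end{equation}
The non-zero blocks of $g-g'$ are the $\tau_a(\psi_a)_{c\bar d}$ with
$(c,d)\neq(a,a)$. Write the logarithm as $\int_0^1\tr(g_s^{-1}(g-g'))ds$, where
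$g_s=sg+(1-s)g'$ satisfies (\ref{inv}). Using (\ref{boot}) for $d=0$, and
(\ref{span}), (\ref{mixed}) for $d\geq1$, we find
\begin{equation}\label{e}
\|e\|_2\leq C\tau_a\sum_c\sum_{d\neq a}\tau_d^{-1}\|(\psi_a)_{c\bar d}\|_2
\leq C\tau_a\,\nu\sigma^{-1}r^{-1/2}.
\end{equation}
Differentiating the definition of $f$ gives
$\tau_a\dot f=(1-\Pi_a)\Delta_{\om_a'}(f+e)+f+e$. As $f$ has mean zero along
$M_a$, and $\om_a'-\om_a$ is $O(\delta)$ in $C^1$,
\begin{equation}\label{df}
\frac{\tau_a}2\frac d{dt}\|f\|^2\leq-(1-C\delta)\|\pl_af\|^2+\|f\|^2
+C\|f\|\,\|e\|_2 .
\end{equation}

As in \cite{CT,PS2}, the first eigenspace is handled by the Futaki invariant,
which vanishes since $M_a$ is K\"ahler-Einstein \cite{F}. Let
$\Delta_{\om_a}\theta=-\theta$, and let $V$ be the $(1,0)$ gradient of $\theta$
with respect to $\om_a$. On each copy of $M_a$ we have
$\int V(f)(\om_a')^{n_a}=0$, while
$\int V(f)\om_a^{n_a}=\int\theta f\om_a^{n_a}$. So the fibrewise projection of
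$f$ on the first eigenspace has norm at most $C\delta\|\pl_af\|$, and
$$
\|f\|^2\leq\Big(\frac1{1+4\gamma}+C\delta^2\Big)\|\pl_af\|^2 .
$$
For $\delta$ small, (\ref{df}) now gives
$\tau_a\frac d{dt}\|f\|\leq-2\gamma\|f\|+C\|e\|_2$ for almost every $t$. Let
$r_a=\tau_a/\sigma\in[r,2]$. By (\ref{e}),
$$
\frac d{dt}\big(r_a^{-2\gamma}\|f\|\big)\leq C\nu\sigma^{-1}r^{-3/4}.
$$
Since $dt=-\sigma\,dr$ and $\|f(0)\|\leq C\nu$, we conclude that
$\|f\|\leq C\nu r_a^{2\gamma}$. Inserting this and (\ref{e}) in (\ref{psidot}),
we obtain
\begin{equation}\label{low}
\|\dot\psi_a\|\leq C\nu\sigma^{-1}r^{2\gamma-1}.
\end{equation}
This holds for $a=0$ too, because $|\dot\vp|\leq C\delta\leq C\nu/\sigma$.

\medskip

{\it Step 4: conclusion.} By (\ref{high}),
$\|\dot\vp\|_{N-2}\leq C\|H\|_{N-2}\leq C\nu r^{-2}$. Hence
$\|\dot\psi_a\|_{N-2}\leq C\nu\sigma^{-1}r^{-3}$ for all $a\geq0$. We
interpolate with (\ref{low}), and use (\ref{N}) and the Sobolev embedding:
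$$
\|\dot\psi_a\|_{C^4}\leq C\|\dot\psi_a\|_{n+5}\leq C\nu\sigma^{-1}r^{\gamma-1}.
$$
The integral of the right hand side over $[0,\sigma)$ is $C\nu/\gamma$. Thus
$\|\psi_a\|_{C^4}\leq C\nu$ on $[0,t']$. If $C\nu_0<\delta/2$, continuity shows
that (\ref{boot}), and with it this estimate, holds on all of $[0,\sigma)$. By
(\ref{A}), $\|A\|_{C^2}\leq C\nu$. Since
$\Ric(\om)-\Ric(\hat\om)=-\ddb\log\det(1+A)$, we obtain (\ref{stab}). Q.E.D.

\subsection{Positivity of the Ricci curvature up to the singular time}

The estimates at the two ends of the time interval can now be joined.

\bigskip

{\bf Theorem 1.} {\it For every $n\geq2$ and $v,\eta>0$ there is
$\ep=\ep(n,v,\eta)>0$ with the following property. Let $(X,\om)$ be a compact
K\"ahler manifold of dimension $n$ with
$$
\Ric(\om)\geq\om,\qquad \Vol(X,\om)\geq v,\qquad \OB\geq-\ep .
$$
Then the K\"ahler-Ricci flow starting at $\om$ satisfies
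\begin{equation}\label{main}
\Ric(\om(t))\geq\frac{\om(t)}{1+\eta-t}>0
\end{equation}
on its whole maximal interval $[0,T)$. Moreover, $X$ is biholomorphic to a
Hermitian symmetric space of compact type.}

\bigskip

{\it Proof.} Suppose that $(X_i,\om_i)$ satisfy the hypotheses with $\ep_i\to0$,
and that the conclusion fails for each $i$. We pass to subsequences freely. Let
$t_1=\frac12\min(t_*,\eta)$. By (\ref{short}), the inequality (\ref{main}) holds
on $[0,t_1]$ for $i$ large.

The diameters are bounded by Myers' theorem. By (\ref{short}) and Hamilton's
compactness theorem \cite{H}, the flows converge smoothly on $(0,t_*)$, after
diffeomorphisms, to a flow on a compact manifold. The complex structures, being
parallel, converge too. The limit is a K\"ahler-Ricci flow $(X,\om_\infty(t))$
with $\OB\geq0$ and $\Ric\geq\om_\infty$. Extend it to its maximal time
$T_\infty$. The condition $\OB\geq0$ is preserved \cite{GZ,W}. Applying
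(\ref{lam}) with $\kappa=0$, from initial times tending to $0$, we get
\begin{equation}\label{limit}
T_\infty\leq1,\qquad
\Ric(\om_\infty(t))\geq\frac{\om_\infty(t)}{1-t}\quad(0<t<T_\infty).
\end{equation}

In particular $X$ is Fano, hence simply connected. By Gu-Zhang
\cite[Theorem 1.3]{GZ}, a compact simply connected K\"ahler manifold with
$\OB\geq0$ and $\Ric>0$ is isometrically biholomorphic to a product, whose
factors are projective spaces with some K\"ahler metrics and irreducible compact
Hermitian symmetric spaces. This applies to $\om_\infty(t_1)$, and by uniqueness
the flow remains a product. By Bott's theorem \cite{B}, $H^1(X,TX)=0$. By
Kuranishi's theorem \cite{Ku}, complex structures converging to that of $X$ are
then eventually carried to it by diffeomorphisms converging to the identity.

So $X_i$ is biholomorphic to $X$ for $i$ large, and we may view $\om_i(t_1)$ as
K\"ahler forms on $X$ converging smoothly to $\om_\infty(t_1)$. By continuous
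dependence on initial data and (\ref{limit}), for each fixed $t_2<T_\infty$ the
inequality (\ref{main}) holds on $[t_1,t_2]$ for $i$ large. It remains to treat
$t\geq t_2$, for one suitable $t_2$.

\medskip

Each factor of $X$ has $b_2=1$. Let $M_1,\dots,M_k$ be the factors whose
K\"ahler class vanishes at $T_\infty$, and let $M_0$ be the product of the
others. The limit flow $\om_B^\infty$ on $M_0$ is smooth on $[t_1,T_\infty+s]$
for some $0<s<\eta/4$. By (\ref{limit}) we may assume that
$\Ric(\om_B^\infty)\geq\om_B^\infty/(1+\frac\eta4-t)$ there. Let
$\om_0=\om_B^\infty(t_1)$, and fix $\Lambda$ so that $\om_B^\infty$ satisfies the
bounds of \S2.2 on this interval with constant $\Lambda/2$. The K\"ahler-Einstein
metrics in $2\pi c_1(M_a)$ differ by automorphisms \cite{BM}, so the constants
$\nu_0,C$ of the Proposition do not depend on which one is used as $\om_a$. Fix
$0<\nu\leq\nu_0$, to be specified in terms of these constants, $\Lambda$ and
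$\eta$.

On a Fano manifold with a K\"ahler-Einstein metric, the normalized flow in
$2\pi c_1$ converges smoothly to such a metric modulo automorphisms (Tian-Zhu
\cite{TZu}). We can therefore choose $t_2>t_1$ with $0<T_\infty-t_2<\nu$, and
K\"ahler-Einstein metrics $\om_a$, so that
$$
\om_\infty(t_2)=\om_B^\infty(t_2)
+(T_\infty-t_2)\Big(\sum_{a\geq1}\om_a+\ddb u\Big),\qquad \|u\|_N<\nu .
$$
Let $\om_{B,i}(t)$, $t\geq t_2$, be the flow on $M_0$ which starts from the
restriction of $\om_i(t_2)$ to a fixed copy of $M_0$. It converges smoothly to
$\om_B^\infty$ on $[t_2,T_\infty+s]$. By the K\"unneth formula and the
$\pl\bar\pl$-lemma,
$$
\om_i(t_2)=\om_{B,i}(t_2)+\sum_{a\geq1}T_{a,i}\,\om_a+\ddb\vp_i,
$$
where $T_{a,i}\to T_\infty-t_2$ and $\vp_i\to(T_\infty-t_2)u$ smoothly. Number
the factors so that $\sigma=T_{1,i}$ is the smallest of the $T_{a,i}$. For $i$
large the Proposition applies, with time shifted by $t_2$, and covers the whole
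remaining life of $\om_i(t)$.

Since $t_2+T_{a,i}\to T_\infty\leq1$, the product flow satisfies
$\Ric(\hat\om)\geq\hat\om/(1+\frac\eta2-t)$ for $i$ large. Also
$\Ric(\hat\om)=\Ric(\om_{B,i})+\sum_{a\geq1}\om_a\geq c\,\om_*$, with
$c=c(\Lambda,\eta)>0$. Thus (\ref{stab}) gives
$$
\Ric(\om_i(t))\geq(1-C'\nu)\Ric(\hat\om)
\geq\frac{1-C''\nu}{1+\frac\eta2-t}\,\om_i(t),
$$
with $C',C''$ independent of $\nu$, $t_2$ and $i$. If $\nu$ was chosen with
$1-C''\nu\geq(1+\frac\eta2)/(1+\eta)$, this implies (\ref{main}). So the
conclusion of the theorem holds for $i$ large, a contradiction. Q.E.D.

\medskip

{\it Remark}: For a K\"ahler-Einstein metric with $\Ric(\om)=\om$, one has
equality in (\ref{main}) with $\eta=0$. If $\om\in2\pi c_1(X)$ and
$\Ric(\om)\geq\theta\om$ with $\theta>0$, then $\theta\om$ has volume at least
$(2\pi\theta)^n$. In the canonical class, the Ricci curvature therefore stays
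positive as soon as $\OB\geq-\ep(n,\theta)$.

\section{The Ricci curvature in the collapsed case}

We view a K\"ahler curvature tensor $P$ as the Hermitian form
$P(\zeta)=P_{i\bar jk\bar l}\zeta^{ik}\overline{\zeta^{jl}}$ on symmetric tensors
$\zeta$. Inequalities between curvature tensors are meant in this sense. Taking
for $\zeta$ the symmetrization of $v\otimes w$, we see that $P\geq0$ implies
non-negative bisectional curvature. Let
$I_{i\bar jk\bar l}=g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j}$. Given a
unitary frame, let $E$ be the tensor with $E(\zeta)=4|\zeta^{12}|^2$. Then
$E_{1\bar12\bar2}=1$, $I(\zeta)=2\sum_{i,k}|\zeta^{ik}|^2$, and $I-E\geq0$.

\medskip

Fix $0<\ep<\frac13$ and put
\begin{equation}\label{beta}
\beta=\frac{\ep}{2n+6},\qquad t_1=\frac1\beta .
\end{equation}
Our building block is the expanding soliton $\Sigma=(\CC,\om_\Sigma)$ asymptotic
to a cone of angle $2\pi\beta$ (see Cao \cite{Ca}). With $x=\log|Z|^2$, it is
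given by $\om_\Sigma=\ddb F(x)$, where $\mu=F'(x)>0$ solves
$$
\frac{d\mu}{dx}=\Theta(\mu),\qquad \Theta(\mu)=\beta\mu+(1-\beta)(1-e^{-\mu}).
$$
The metric is smooth at $Z=0$ since $\Theta(0)=0$ and $\Theta'(0)=1$. It is
complete and has bounded geometry. The gradient of $\mu$ is $Z\pl_Z$, of squared
length $\Theta$. The curvature $K$ and the Laplacian $b$ of $\mu$ are
$$
K=-\Theta''(\mu)=(1-\beta)e^{-\mu}>0,\qquad b=\Theta'(\mu)=\beta+K .
$$
Thus $\Ric(\om_\Sigma)+\beta\om_\Sigma=\ddb\mu$, and the flow $\om_\Sigma(t)$ is
the pull-back of $(1+\beta t)\om_\Sigma$ by a dilation. In particular
$K=(1-\beta)/(1+\beta t)$ at $Z=0$. Since $\dot K=\Delta K+K^2$, we have
\begin{equation}\label{amp}
(\pl_t-\Delta-K)(1+tK)=0,\qquad
1+t_1K(0,t_1)=\frac{1+t_1}{2}\geq\frac1{2\beta}.
\end{equation}
Near $\Sigma\times\CC^{n-1}$, the curvature $R_{1\bar12\bar2}$ obeys this same
equation to first order. A small negative value is therefore amplified by a
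factor of order $1/\beta$. We shall make this happen inside $\CP^n$.

\subsection{K\"ahler quotients of $\Sigma^{n+1}$}

For $L$ large, let $\ell=\beta L^2-n(1-\beta)/\beta$. On $\CC^{n+1}\setminus0$,
with $x_j=\log|Z_j|^2$, set
\begin{equation}\label{Psi}
\Psi(Z)=\min_{s\in{\bf R}}\Big\{\sum_{j=1}^{n+1}F(x_j+s)-\ell s\Big\}.
\end{equation}
Then $\Psi(cZ)=\Psi(Z)+\ell\log|c|^2$. So $\ddb\Psi$ descends to a form
$\om_L^0$ on $\CP^n$, cohomologous to $\ell\,\ddb\log|Z|^2$. It is the K\"ahler
quotient of $\Sigma^{n+1}$ by the diagonal circle action, at the level
$\sum\mu_j=\ell$. Let $V=\sum Z_j\pl_{Z_j}$, and let
$h=\pl\bar\pl\sum\mu_j={\rm diag}(b_j)\geq\beta g$. On the level set,
$|V|^2=\sum\Theta(\mu_j)$ lies between $\beta\ell$ and $\beta\ell+n+1$. We need
three properties of $\om_L^0$.

\medskip

{\it The curvature.} Take holomorphic normal coordinates $z$ on $\Sigma^{n+1}$
at a point of the level set. The coordinate hyperplane orthogonal to $V$ at that
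point is a local chart for $\CP^n$. On it
$\sum\mu_j-\ell=h_{i\bar j}z^i\bar z^j+O(|z|^3)$, because the gradient $V$ of
$\sum\mu_j$ is holomorphic. The function minimized in (\ref{Psi}) has first and
second derivatives $\sum\mu_j-\ell$ and $|V|^2$ at $s=0$. Hence
$$
\Psi=\sum F(x_j)-\frac{(h_{i\bar j}z^i\bar z^j)^2}{2|V|^2}+O(|z|^5).
$$
So the curvature of $\om_L^0$ is the restriction of that of $\Sigma^{n+1}$, which
is $\geq0$, plus $|V|^{-2}(h_{i\bar j}h_{k\bar l}+h_{i\bar l}h_{k\bar j})$. This
gives
\begin{equation}\label{Rm0}
\Rm(\om_L^0)\geq\frac{\beta^2}{\beta^2L^2+n+1}\,I .
\end{equation}

\medskip

{\it The limits as $L\to\infty$.} Every sequence of pointed manifolds
$(\CP^n,\om_L^0,p_L)$ subconverges smoothly to some $\Sigma^j\times\CC^{n-j}$.
To see this, lift $p_L$ to the level set. Each pointed factor of $\Sigma^{n+1}$
subconverges to $\Sigma$ or to $\CC$. Since $|V(p_L)|\to\infty$, while
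$\nabla V=h$ is bounded with all its derivatives, $V/|V(p_L)|$ subconverges to a
parallel unit field tangent to the flat factors. Freezing the coordinate $Z_j$
for which $\Theta(\mu_j)$ is largest at $p_L$ gives an affine chart of $\CP^n$
which is uniformly transverse to $V$ near $p_L$. In this chart the metrics
converge to the quotient of the limit by the parallel field.

\medskip

{\it A chart modelled on $Y=\Sigma\times\CC^{n-1}$.} Integrating the equation for
$\mu$ shows that, as $x\to\infty$,
$$
F(x)=c_0e^{\beta x}-\frac{1-\beta}\beta\,x+{\rm const}+O(e^{-\mu/2}),
\qquad c_0>0,
$$
and the expansion may be differentiated. Put $z_1=Z_1$ and
$w_j=\sqrt{c_0}\,Z_j^\beta$ for $2\leq j\leq n+1$, with $w$ near
$Ln^{-1/2}(1,\dots,1)$. Make a unitary linear change of the variables $w$ which
takes this vector to $(0,\dots,0,L)$. The slice $w=(z',L)$, where
$z'=(z_2,\dots,z_n)$, is a chart of $\CP^n$ for $|z'|$ less than a small multiple
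of $L$. In this chart, up to a pluriharmonic function and an error exponentially
small in $L$,
$$
\Psi=\min_s\big\{F(x_1+s)+e^{\beta s}(L^2+|z'|^2)-\beta L^2s\big\}.
$$
At $s=0$ the expression in braces has derivative
$$
m=\mu(z_1)+\beta|z'|^2
$$
and second derivative $\beta^2L^2+O(1+m)$. Let $\om_Y=\om_\Sigma+\ddb|z'|^2$, let
$d$ be the $\om_Y$-distance to the origin $o$, and let
$\Omega_L=\{d\leq3\log L\}$. Since $m\leq C(1+d)^2$, Taylor's formula gives, with
all derivatives,
\begin{equation}\label{chart}
\om_L^0=\om_Y+\ddb\Big(-\frac{m^2}{2\beta^2L^2}+O(L^{-3})\Big)
\qquad\hbox{on }\Omega_L .
\end{equation}

\subsection{A perturbation and its flow}

We choose, in this order, a large number $D$, a function $f$ on $\Sigma$, a small
number $\eta$, and a function $\chi$ on $\CC^{n-1}$. Afterwards we let
$L\to\infty$. On $\Sigma$ or on $\CC$, a smooth radial function with compact
support and integral zero is the Laplacian of a compactly supported function. As
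$\Sigma$ has infinite area, there is a compactly supported $f$ with
\begin{equation}\label{f}
-1\leq\Delta_\Sigma f\leq\frac b\beta+\ep,\qquad
\Delta_\Sigma f=\frac b\beta+\ep\quad\hbox{on }\{d\leq D\}.
\end{equation}
There is also a compactly supported $\chi$, whose third and fourth derivatives
are $O(\eta)$, such that for $p,q\geq2$,
\begin{equation}\label{chi}
\chi_{p\bar q}=\vartheta\,\delta_{p2}\delta_{q2}+O(\eta),\qquad
|\chi_{2\bar2}|\leq1,\qquad \chi_{2\bar2}=1\quad\hbox{on }\{d\leq D\},
\end{equation}
where $\vartheta$ is a function with values in $[0,1]$. To construct it, take a
compactly supported function $\chi_1(z_2)$ whose Laplacian lies in $[-\eta,1]$
and equals $1$ near $0$. Replace it by $\varrho^2\chi_1(z_2/\varrho)$ with
$\varrho$ large. If $n>2$, multiply by a sufficiently slowly varying cut-off
function of $z_3,\dots,z_n$. Now set
\begin{equation}
\om_L=\om_L^0+L^{-2}\ddb(f\chi),\qquad u_0=-\frac{m^2}{2\beta^2}+f\chi .
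\end{equation}

\medskip

Claim 1: If $\eta$ is small and $L$ is large, then at each point of $\CP^n$ there
is a unitary frame in which
\begin{equation}\label{RmL}
L^2\,\Rm(\om_L)\geq(1-\ep)I-(1+\ep)E .
\end{equation}

\medskip

Outside the support of $f\chi$ this follows from (\ref{Rm0}). On the support,
which is a fixed compact subset of $Y$, (\ref{chart}) gives
$L^2\Rm(\om_L)=L^2\Rm(\om_Y)+P+o(1)$, where $P$ is the variation of the curvature
in the direction $\ddb u_0$. Recall that
$$
R_{i\bar jk\bar l}=-\pl_k\pl_{\bar l}g_{i\bar j}
+g^{p\bar q}\pl_kg_{i\bar q}\,\pl_{\bar l}g_{p\bar j},
$$
and that for $\om_Y$ the derivative $\pl_kg_{i\bar q}$ vanishes unless $i=k=1$.
So $P_{i\bar jk\bar l}=-\pl_i\pl_{\bar j}\pl_k\pl_{\bar l}u_0$ whenever
$(i,k)\neq(1,1)$ and $(j,l)\neq(1,1)$. In the unitary frame of $\om_Y$ along the
coordinate axes, and for $p,q,r,s\geq2$, this means
$$
P_{1\bar1p\bar q}=\frac b\beta\delta_{pq}-\chi_{p\bar q}\Delta_\Sigma f,\qquad
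P_{1\bar qr\bar s}=O(\eta),\qquad
P_{p\bar qr\bar s}=I_{p\bar qr\bar s}+O(\eta),
$$
with constants depending on $f$. We have $b/\beta\geq1$, and
$b/\beta-\vartheta\Delta_\Sigma f\geq-\ep$ by (\ref{f}). For $\eta$ small, the
form $P-(1-\ep)I+(1+\ep)E$ is thus positive definite on the hyperplane
$\zeta^{11}=0$. Now $L^2\Rm(\om_Y)(\zeta)=L^2K|\zeta^{11}|^2$, and $K$ has a
positive lower bound on the support of $f$. Adding this term gives a form which
is positive definite on all $\zeta$, uniformly for $L$ large. This absorbs the
error $o(1)$, as well as the change in $I$ and $E$ when we pass to a nearby
unitary frame of $\om_L$. Claim 1 follows.

\medskip

Claim 2: For $L$ large, the flow $\om_L(t)$ starting at $\om_L$ exists on
$[0,t_1]$. Along a sequence $L\to\infty$, we have
$\om_L(t)=\om_Y(t)+\ddb\vp_L$ on $\Omega_L$, where $L^2\vp_L$ converges smoothly
on compact subsets of $Y\times[0,t_1]$ to a solution of
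\begin{equation}\label{heat}
\dot u=\Delta_{\om_Y(t)}u,\qquad u(0)=u_0 .
\end{equation}
The function $u$ and each of its derivatives is $O(e^d)$.

\medskip

The pointed limits of $\om_L$ are the same as those of $\om_L^0$, and their
product flows satisfy $|\Rm|\leq C_n$ for all $t\geq0$. Suppose that, for a
sequence $L\to\infty$, $|\Rm(\om_L(t))|$ first reaches $C_n+1$ at a point $p_L$
and a time at most $t_1$. By the doubling time estimate, Shi's estimates and
\cite{H}, the flows pointed at $p_L$ subconverge, from time $0$ to slightly
beyond these times, to a complete flow of bounded curvature. It starts at some
$\Sigma^j\times\CC^{n-j}$, and its curvature reaches $C_n+1$. This contradicts
the uniqueness of complete flows of bounded curvature \cite{CZ}. So the flows
exist on $[0,t_1]$, with uniform bounds on the curvature and all its derivatives.

It follows that $\om_L(t)$ and $\om_Y(t)$ are uniformly equivalent on $\Omega_L$,
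and that $\om_L(t)$ has uniformly bounded derivatives on compact subsets of $Y$.
Let $\vp_L(0)=L^{-2}u_0+O(L^{-3})$ be the potential of $\om_L-\om_Y$ provided by
(\ref{chart}), and let $\dot\vp_L=\log(\om_L(t)^n/\om_Y(t)^n)$. Then
$\om_L(t)=\om_Y(t)+\ddb\vp_L$, $|\vp_L|\leq C$, and
$$
\dot\vp_L=a^{j\bar k}\pl_j\pl_{\bar k}\vp_L,\qquad
a=\int_0^1\big(sg_L+(1-s)g_Y\big)^{-1}ds .
$$
This equation is uniformly parabolic. Let $\rho$ be a smooth function on $Y$ such
that $\rho-d$, $\nabla\rho$ and $\nabla^2\rho$ are bounded. Then $e^{\rho+Ct}$ is
a supersolution for $C$ large. The bound $|\vp_L|\leq CL^{-2}e^\rho$ holds at
$t=0$, because $u_0$ grows polynomially, and on $\pl\Omega_L$, because $e^d=L^3$
there. By the maximum principle it holds on $\Omega_L\times[0,t_1]$, with a
larger $C$. The Schauder estimates now give a smooth limit $u$ of $L^2\vp_L$. As
$\vp_L\to0$, we have $a\to g_Y^{-1}$, and $u$ solves (\ref{heat}). The bounds on
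its derivatives follow from the Schauder estimates for (\ref{heat}), since $Y$
has bounded geometry. Claim 2 follows.

\subsection{Loss of positivity on $\CP^n$}

These metrics show that the dependence on $v$ in Theorem 1 cannot be removed.

\bigskip

{\bf Theorem 2.} {\it For every $n\geq2$ and $0<\ep<1$, there is a K\"ahler
metric $\om$ on $\CP^n$ with
$$
\Ric(\om)\geq\om,\qquad \Vol(\CP^n,\om)\geq c_n\ep^n,\qquad
R(v,\bar v,w,\bar w)\geq-\ep|v|^2|w|^2\quad\hbox{for all }v,w,
$$
such that the Ricci curvature of the K\"ahler-Ricci flow starting at $\om$ has a
negative eigenvalue at some point and time. Here $c_n>0$ depends only on $n$. In
addition, each point has a unitary frame in which
$\Rm(\om)\geq I-(1+\ep)E$.}

\bigskip

{\it Proof.} We first keep the parameter $\ep<\frac13$ of (\ref{beta}). Since
$\Ric(\om_L(t))=\Ric(\om_Y(t))-\ddb\dot\vp_L$, Claim 2 gives
\begin{equation}\label{Ric22}
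L^2R_{2\bar2}(\om_L(t))\to U+B,\qquad
U=-\Delta_{\om_\Sigma(t)}u_{2\bar2},\qquad B=-\Delta_{\CC^{n-1}}u_{2\bar2}.
\end{equation}
The Laplacians of the two factors commute, and
$\pl_t\Delta_{\om_\Sigma(t)}=K\Delta_{\om_\Sigma(t)}$. With
$\Delta=\Delta_{\om_Y(t)}$, we deduce from (\ref{heat}) that
\begin{align*}
(\pl_t-\Delta-K)U&=0,& U(0)&=\frac b\beta-\chi_{2\bar2}\Delta_\Sigma f,\\
(\pl_t-\Delta)B&=0,& B(0)&=n+O(\eta).
\end{align*}
Both functions are $O(e^d)$, so the barrier $e^{2\rho+Ct}$ justifies the maximum
principle for them. For $\eta$ small we get $B\leq n+1$.

By (\ref{amp}), $U+\ep(1+tK)$ solves the same equation as $U$. By (\ref{f}) and
(\ref{chi}), at $t=0$ it vanishes on $\{d\leq D\}$ and is at most $2/\beta+2$
everywhere. So it is bounded above by $Ce^{\rho-D+Ct}$, where $C$ depends only on
$n$ and $\beta$. We choose $D$ so that this bound is at most $1$ at $(o,t_1)$.
Then (\ref{amp}) and (\ref{beta}) give
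$$
(U+B)(o,t_1)\leq-\frac\ep{2\beta}+1+(n+1)=-1 .
$$
By (\ref{Ric22}), $R_{2\bar2}(\om_L(t_1))<0$ at $o$ for $L$ large in our
sequence.

Let $\om=(1-\ep)L^{-2}\om_L$. Its flow is a rescaling of $\om_L(t)$, and so
acquires negative Ricci curvature. By (\ref{RmL}) and
$\frac{1+\ep}{1-\ep}\leq1+3\ep$, we have $\Rm(\om)\geq I-(1+3\ep)E$. Since
$\ell/L^2\to\beta$, the volume of $\om$ is at least a dimensional multiple of
$\ep^n$. We now rename $3\ep$ as $\ep$. The tensor $I-(1+\ep)E$ has Ricci
curvature at least $n-\ep\geq1$. It is bounded below by $-\ep E$, and
$E(v,\bar v,w,\bar w)=|v^1w^2+v^2w^1|^2\leq|v|^2|w|^2$. This gives the remaining
assertions. Q.E.D.

\bigskip

{\bf Corollary.} {\it Let $n\geq2$, and let ${\cal C}$ be a $U(n)$-invariant
convex cone of K\"ahler curvature tensors which contains all tensors of
non-negative bisectional curvature. It is not assumed that ${\cal C}$ is
preserved by the flow. The following are equivalent:

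{\rm(i)} On compact manifolds of dimension $n$, every K\"ahler metric with
$\Ric>0$ and curvature in ${\cal C}$ has $\Ric\geq0$ along its K\"ahler-Ricci
flow.

{\rm(ii)} Every tensor in ${\cal C}$ has $\OB\geq0$.}

\bigskip

{\it Proof.} That (ii) implies (i) is the result of Cao-Hamilton and Chen quoted
in the Introduction. Suppose that (ii) fails, so that some $P\in{\cal C}$ has
$P_{1\bar12\bar2}=-1$. Averaging over the diagonal torus of $U(n)$, we may assume
that $P(\zeta)$ is a linear combination of the $|\zeta^{ik}|^2$. Then
$P\leq M(I-E)-E$ for some $M>1$. For $\ep=1/M$ this reads
$\ep P\leq I-(1+\ep)E$. At each point, the curvature of the metric in Theorem 2
is therefore the sum of a unitary conjugate of $\ep P$ and a tensor of
non-negative bisectional curvature. It lies in ${\cal C}$, and (i) fails. Q.E.D.

\medskip

{\it Remark}: Theorem 2 shows that the constant in Theorem 1 is at most
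$C_nv^{1/n}$ for $v$ small. The proof of Theorem 1 uses compactness, and gives no
explicit lower bound. We have not determined the exact rate as $v\to0$.

\begin{thebibliography}{99}

\bibitem{BCW} R. Bamler, E. Cabezas-Rivas and B. Wilking, ``The Ricci flow under
almost non-negative curvature conditions'', Invent. Math. {\bf 217} (2019)
95--126.

\bibitem{BM} S. Bando and T. Mabuchi, ``Uniqueness of Einstein K\"ahler metrics
modulo connected group actions'', Adv. Stud. Pure Math. {\bf 10} (1987) 11--40.

\bibitem{B} R. Bott, ``Homogeneous vector bundles'', Ann. of Math. {\bf 66}
(1957) 203--248.

\bibitem{Ca} H.-D. Cao, ``Limits of solutions to the K\"ahler-Ricci flow'',
J. Differential Geom. {\bf 45} (1997) 257--272.

\bibitem{CZ} B.-L. Chen and X.-P. Zhu, ``Uniqueness of the Ricci flow on complete
noncompact manifolds'', J. Differential Geom. {\bf 74} (2006) 119--154.

\bibitem{Ch} X.X. Chen, ``On K\"ahler manifolds with positive orthogonal
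bisectional curvature'', Adv. Math. {\bf 215} (2007) 427--445.

\bibitem{CL} X.X. Chen and H. Li, ``The K\"ahler-Ricci flow on K\"ahler manifolds
with 2-non-negative traceless bisectional curvature operator'', Chin. Ann. Math.
Ser. B {\bf 29} (2008) 543--556.

\bibitem{CT} X.X. Chen and G. Tian, ``Ricci flow on K\"ahler-Einstein surfaces'',
Invent. Math. {\bf 147} (2002) 487--544.

\bibitem{FRS} G. Fournodavlos, I. Rodnianski and J. Speck, ``Stable Big Bang
formation for Einstein's equations: the complete sub-critical regime'', J. Amer.
Math. Soc. {\bf 36} (2023) 827--916.

\bibitem{F} A. Futaki, ``An obstruction to the existence of Einstein K\"ahler
metrics'', Invent. Math. {\bf 73} (1983) 437--443.

\bibitem{GZ} H.-L. Gu and Z.-H. Zhang, ``An extension of Mok's theorem on the
generalized Frankel conjecture'', Sci. China Math. {\bf 53} (2010) 1253--1264,
arXiv:0709.4086.

\bibitem{H} R. Hamilton, ``A compactness property for solutions of the Ricci
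flow'', Amer. J. Math. {\bf 117} (1995) 545--572.

\bibitem{JS} W. Jian and J. Song, ``Finite-time singularities of the
K\"ahler-Ricci flow on Fano bundles II'', arXiv:2609.20513.

\bibitem{Kn} D. Knopf, ``Positivity of Ricci curvature under the K\"ahler-Ricci
flow'', Commun. Contemp. Math. {\bf 8} (2006) 123--133.

\bibitem{Ku} M. Kuranishi, ``New proof for the existence of locally complete
families of complex structures'', Proc. Conf. Complex Analysis (Minneapolis,
1964), Springer, 1965, 142--154.

\bibitem{LT} M.-C. Lee and L.-F. Tam, ``K\"ahler manifolds with almost
non-negative curvature'', Geom. Topol. {\bf 25} (2021) 1979--2015. Statements are
numbered as in arXiv:1910.02531.

\bibitem{M} D. M\'aximo, ``Non-negative Ricci curvature on closed manifolds under
Ricci flow'', Proc. Amer. Math. Soc. {\bf 139} (2011) 675--685.

\bibitem{PS1} D.H. Phong and J. Sturm, ``On the K\"ahler-Ricci flow on complex
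surfaces'', Pure Appl. Math. Q. {\bf 1} (2005) 405--413.

\bibitem{PS2} D.H. Phong and J. Sturm, ``On stability and the convergence of the
K\"ahler-Ricci flow'', J. Differential Geom. {\bf 72} (2006) 149--168.

\bibitem{TZa} G. Tian and Z. Zhang, ``On the K\"ahler-Ricci flow on projective
manifolds of general type'', Chin. Ann. Math. Ser. B {\bf 27} (2006) 179--192.

\bibitem{TZu} G. Tian and X. Zhu, ``Convergence of K\"ahler-Ricci flow'', J. Amer.
Math. Soc. {\bf 20} (2007) 675--699; ``Convergence of the K\"ahler-Ricci flow on
Fano manifolds'', J. Reine Angew. Math. {\bf 678} (2013) 223--245.

\bibitem{W} B. Wilking, ``A Lie algebraic approach to Ricci flow invariant
curvature conditions and Harnack inequalities'', J. Reine Angew. Math. {\bf 679}
(2013) 223--247.

\end{thebibliography}

\end{document}
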